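\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\title{Entropy boundary layers: the exact condition on the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sin}{S_{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

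\begin{abstract}
Sueur showed that a smooth solution of the compressible Euler system carries entropy boundary layers of large amplitude if the whole space-time gradient of its pressure vanishes on the wall. We prove that only the tangential gradient matters. When the wall and the equation of state are analytic, or of Gevrey order less than $2$, we find all the smooth profiles which occur as entropy layers over a given smooth ground state. For $C^\infty$ walls and equations of state we prove existence and nonlinear stability under a Rayleigh--Taylor condition, which holds trivially in Sueur's setting. Layers with the wrong Rayleigh--Taylor sign at one point are nonlinearly unstable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$. We write $\Omega=\{\varphi>0\}$, where $\varphi$ is smooth and equals the signed distance to $\Gamma$ in a collar around $\Gamma$. We set $\nu=\nabla\varphi$ and $\partial_\nu=\nu\cdot\nabla$. We denote by $\pi$ the projection of the collar on $\Gamma$, and by $\chi\ge0$ a cut-off supported in the collar and equal to $1$ near $\Gamma$. The velocity, the pressure and the entropy of an inviscid gas satisfy the \textbf{Euler system}
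\begin{equation}\label{euler}
\rho\,\X_v v+\nabla p=0,\quad \alpha\,\X_v p+\dv v=0,\quad \X_v s=0\quad\text{in }\Omega,
\qquad v\cdot\nu=0\quad\text{on }\Gamma,
\end{equation}
where $\X_v=\partial_t+v\cdot\nabla$. The density $\rho(p,s)>0$ is a $C^\infty$ function on $\mathcal I\times\R$, with $\mathcal I$ an open interval, and $\alpha=\rho_p/\rho>0$. We fix a \textbf{ground state}, that is, a solution $u^0=(v^0,p^0,s^0)\in C^\infty([0,T]\times\overline\Omega)$.

An \textbf{entropy boundary layer} is a family of solutions whose velocity and pressure are close to $v^0$ and $p^0$, while the entropy differs from $s^0$ by a quantity of order one within a distance $\eps$ of the wall. Building on the work of Cheverry, Gu\`es and M\'etivier \cite{CGM} on large entropy oscillations, Sueur \cite[Theorem 2.1]{Su} constructed such families under the conditions
\begin{equation}\label{sueur}
\X_{v^0}v^0=0\quad\text{and}\quad \X_{v^0}p^0=0\qquad\text{on }[0,T]\times\Gamma ,
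\end{equation}
and he proved their stability. Without the second condition he announced formal solutions for short times \cite[Section 3]{Su}. We know of no later existence theorem under weaker hypotheses. The conditions \eqref{sueur} say that $\nabla_\Gamma p^0$, $\partial_\nu p^0$ and $\partial_tp^0$ all vanish on $\Gamma$. If the wall has positive principal curvatures they force $v^0=0$ on $\Gamma$. For instance they exclude a gas in rigid rotation in a disc. We show that the condition on $\nabla_\Gamma p^0$ is necessary, that $\partial_tp^0$ only changes the profile equation, and that $\partial_\nu p^0$ governs stability rather than existence.

The closest later work is that of Wang, Zhang and Zhao \cite{WZZ} on a sharp interface across which the entropy jumps and the velocity does not. They observe that the pressure must be constant on the interface, and they prove a priori estimates for short times under a strict Taylor sign condition. Our conditions \eqref{C} and \eqref{RT} below are the counterparts of these for a thin layer. Layer equations for an inviscid gas, with a pressure depending on time only, were solved along characteristics by Liu, Wang and Yang \cite{LWY}, following Hong and Hunter \cite{HH}. Lemma \ref{prof} uses their device.

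\section{Overview of the results}

A \emph{profile} is a function $S(t,y,X)$ in $C^\infty([0,T]\times\Gamma;\mathcal S(\R_+))$, where $\mathcal S$ is the Schwartz space. We set
\[
u^\eps_S=\big(v^0,\;p^0,\;s^0+\chi(x)\,S(t,\pi(x),\varphi(x)/\eps)\big).
\]
We say that $S$ is \emph{realized} if there are solutions $u^\eps\in C^\infty([0,T]\times\overline\Omega)$ of \eqref{euler}, with values in a fixed compact subset of $\R^d\times\mathcal I\times\R$, such that $u^\eps-u^\eps_S\to0$ in $H^1((0,T)\times\Omega)$ as $\eps\to0$. Apart from the uniform bound, this is the conclusion of Sueur's theorem.

On $[0,T]\times\Gamma\times\R_+$ we define $\varrho=\rho(p^0,s^0+S)$ and $\bD=\partial_t+v^0\cdot\nabla_\Gamma+V\partial_X$, where
\[
V=X\,\partial_\nu(v^0\cdot\nu)-(\X_{v^0}p^0)\int_0^X\big(\alpha(p^0,s^0+S)-\alpha(p^0,s^0)\big)\,dX'.
\]
We consider the two conditions
\begin{gather}
\bD S=0,\tag{P}\label{P}\\
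S\,\nabla_\Gamma p^0=0.\tag{C}\label{C}
\end{gather}
For every initial profile $\Sin(y,X)$, the equation \eqref{P} has a unique solution on the whole of $[0,T]$ (Lemma \ref{prof}).

\begin{theo}\label{main}
Assume that $\Gamma$ and $\rho$ are analytic, or more generally of Gevrey order $\gamma<2$, and that $\rho_s$ does not vanish. Let $u^0$ be any ground state. A profile $S$ is realized if and only if it satisfies \eqref{P} and \eqref{C}. In that case the solutions can be chosen so that
\begin{equation}\label{rate}
\|u^\eps-u^\eps_S\|_{L^\infty((0,T)\times\Omega)}\le C\eps,\qquad
\|u^\eps-u^\eps_S\|_{H^1((0,T)\times\Omega)}\le C\sqrt\eps .
\end{equation}
In particular, every initial profile gives rise to an entropy layer on $[0,T]$ if and only if $\nabla_\Gamma p^0=0$ on $[0,T]\times\Gamma$.
\end{theo}

The ground state and the profile are only $C^\infty$, and nothing is assumed small. The proof of necessity does not use the Gevrey hypothesis, and the proof of sufficiency does not use $\rho_s\neq0$.

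We say that a family of solutions $(u^\eps)$ is \emph{stable} if for each $m\ge d+6$ there is $K$ with the following property. Let $n\ge2K$, let $\eps$ be small enough and let $t_0\in[0,T)$. Then every smooth datum $u_{\rm in}$ which satisfies the compatibility conditions of all orders and $\|u_{\rm in}-u^\eps(t_0)\|_{H^m}\le\eps^n$ launches a smooth solution $u$ on $[t_0,T]$, and $\sup_t\|u-u^\eps\|_{H^m(\Omega)}\le\eps^{n-K}$. Stability depends on
\[
\cN=g\,\partial_X\varrho,\qquad\text{where}\quad g=\frac{\partial_\nu p^0}{\rho(p^0,s^0)}=\nabla^2\varphi\,(v^0,v^0)\quad\text{on }\Gamma .
\]
The second expression of $g$ follows by applying $\X_{v^0}$ to $v^0\cdot\nu=0$.

\begin{theo}\label{stab}
Let $\Gamma$ and $\rho$ be $C^\infty$. Assume \eqref{P}, \eqref{C} and, for some constant $C$,
\begin{equation}\tag{RT}\label{RT}
\cN\ge0,\qquad \bD\cN\le C\cN .
\end{equation}
Then $S$ is realized by a stable family which satisfies \eqref{rate}.
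\end{theo}

This contains Sueur's theorem. Indeed the first condition of \eqref{sueur} alone gives \eqref{C} and $\cN=0$, for every profile. The second one reduces \eqref{P} to the linear transport equation of \cite{Su}. (The profiles of \cite{Su} depend on $x\in\Omega$. Replacing $x$ by $\pi(x)$ makes an error of the size allowed in \eqref{rate}.) For a polytropic gas $\alpha$ does not depend on $s$, so \eqref{P} is always that linear equation.

\begin{theo}\label{unstab}
Let $(u^\eps)$ be the family constructed in Theorem \ref{main}. Assume that $\cN(t_0,y_0,X_0)<0$ at some point with $t_0<T$. There is $K_*$ such that, for all $m$, $n$ and for $\eps$ small enough, \eqref{euler} has a smooth solution $u$ on an interval $[t_0,t_1]$ with
\[
t_1-t_0\le C_{m,n}\sqrt\eps\,|\log\eps|,\qquad \|(u-u^\eps)(t_0)\|_{H^m}\le\eps^n,\qquad
\sup_{[t_0,t_1]}\|v-v^\eps\|_{L^2}\ge\eps^{K_*}.
\]
\end{theo}

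\begin{coro}\label{convex}
In Theorem \ref{main}, assume that $\Omega$ is convex with positive principal curvatures. The family constructed there is stable if and only if $\partial_X\varrho\le0$ wherever $v^0\neq0$.
\end{coro}

Thus a polytropic gas rotating in a disc carries a layer for every initial profile, and the layer is stable exactly when its density does not increase away from the wall.

Let us describe the proofs. \textit{In section \ref{nec}} we prove necessity. \textit{In section \ref{wkb}} we construct a WKB expansion of the particle trajectories, which then serve as coordinates. \textit{In section \ref{red}} we introduce the Lagrangian displacement of a perturbation, a classical unknown (see \cite{FR}, and \cite{HB} for Galbrun's equation). After a correction of the velocity, only one singular term is left: a buoyancy force normal to the wall. \textit{In section \ref{secstab}} we include this force in the energy, and then follow the conormal method of \cite{Gu,Su}.

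\textit{In section \ref{gev}} we treat an arbitrary sign. The guiding idea is that buoyancy amplifies the tangential frequency $k$ at a rate at most $C\min(\sqrt\eps\,k,\eps^{-1/2})$, whereas a $C^\infty$ approximate solution can be truncated at a frequency far below $\eps^{-1/2}$ with an error $O(\eps^\infty)$. We use norms with a shrinking radius, as in \cite{LO,SC}, but here the radius tends to $0$ with $\eps$. \textit{In section \ref{inst}} we prove instability with a localized perturbation, in the spirit of \cite{LH} and \cite{Gr}.

\section{What remains open}

We do not know whether \eqref{P} and \eqref{C} are sufficient when \eqref{RT} fails and the wall or the equation of state is only $C^\infty$. We do not decide stability when $\cN\ge0$ but the second inequality of \eqref{RT} fails. Finally, Theorem \ref{unstab} gives a departure of size $\eps^{K_*}$, not of size one.

\section{Setting of the notations}

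The parameter $\eps$ is small. The constants $C$ and the exponents $K$ do not depend on $\eps$ and may change from line to line. For a point $a$ of the collar we write $y=\pi(a)$, $z=\varphi(a)$, $X=z/\eps$. We set $\langle X\rangle=1+X$. The vector fields
\[
Z_0=\partial_t,\qquad Z_i=\partial_i-\nu_i\partial_\nu\quad(1\le i\le d),\qquad Z_{d+1}=\varphi\,\partial_\nu
\]
are tangent to the boundary, and
\begin{equation}\label{split}
w\cdot\nabla=\sum_{i=1}^d w_iZ_i+(w\cdot\nu)\partial_\nu,\qquad \dv w=\sum_{i=1}^dZ_iw_i+\nu\cdot\partial_\nu w .
\end{equation}
For a word $I=(k_1,\dots,k_j)$ we write $|I|=j$ and $Z^I=Z_{k_1}\cdots Z_{k_j}$.

We treat two cases together. In the \emph{smooth case} we set $h=\eps$. In the \emph{Gevrey case}, that of Theorem \ref{main}, we may assume $1<\gamma<2$. We then choose $\varphi$ and all cut-offs of Gevrey order $\gamma$, and we set
\[
\delta=(2-\gamma)/4,\qquad h=\eps^{\delta/4}.
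\]
Let $f=(f^\eps)$ be a family of smooth functions on $[-h,T]\times\overline\Omega$.
\begin{enumerate}[$\bullet$]
\item It is \emph{negligible} if each of its derivatives is $O(\eps^\infty)$ in $L^\infty$.
\item It belongs to $\cB$ if $|Z^I(\eps\nabla)^\beta f|\le C_{I,\beta}$ for all $I,\beta$.
\item It belongs to $\cG$ if $|Z^I(\eps\nabla)^\beta f|\le C_\beta(C_\beta\,\eps^{-\delta/2})^{|I|}\,|I|!^\gamma$ for all $I,\beta$.
\end{enumerate}
The classes $\cB$ and $\cG$ are algebras. By Fa\`a di Bruno's formula they are stable under composition with $C^\infty$ functions and with Gevrey functions respectively. The algebra $\cG^*=\bigcup_K\eps^{-K}\cG$ is stable under differentiation. A \emph{coefficient} is an element of $\cB$ in the smooth case, and of $\cB\cap\cG^*$ in the Gevrey case. The letter $c$ denotes any matrix of coefficients.

A \emph{twisted family} is a family of operators $\ZZ_k=Z_k+B_k$, where $B_0=0$ and the $B_k(a)$ are smooth (resp. Gevrey) matrices independent of $\eps$. For two such families, Leibniz's rule reads
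\begin{equation}\label{leib}
\ZZ'^I(cf)=\sum_{I_1\sqcup I_2=I}c^{(I_1)}\,\ZZ^{I_2}f .
\end{equation}
The sum is over the splittings of $I$ into two subwords, and $c^{(I)}$ is obtained by iterating $c\mapsto Z_kc+B_k'c-cB_k$. The main examples are the Lie derivatives of a flux $w$ and of a one-form $\phi$,
\[
\ZZ_kw=Z_kw-(w\cdot\nabla)Z_k+(\dv Z_k)w,\qquad \ZZ_k'\phi=Z_k\phi+\textstyle\sum_l\phi_l\nabla Z_k^l .
\]
The first one preserves the condition $w\cdot\nu=0$ on $\Gamma$. With $\ZZ_k''=Z_k+\dv Z_k$ we have
\begin{equation}\label{lie}
\ZZ_k'\nabla q=\nabla Z_kq,\qquad \ZZ_k''\dv w=\dv\ZZ_kw,\qquad \ZZ_k''(\phi\cdot w)=\ZZ'_k\phi\cdot w+\phi\cdot\ZZ_kw .
\end{equation}

We use two classical results, each time for a fixed problem and without any uniformity.
\begin{enumerate}[(E1)]
\item Consider a linear symmetric hyperbolic system with smooth coefficients, whose boundary matrix has constant rank near $\Gamma$, with a maximal nonnegative boundary condition. For each smooth source vanishing in the past, it has a unique smooth solution vanishing in the past \cite{Ra,Gu}.
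\item The system \eqref{euler}, with a smooth force added, has a unique local smooth solution for each smooth datum compatible at all orders. The solution continues as long as its values stay in a compact set and its derivatives of order at most $d+5$ stay bounded in $L^2(\Omega)$ \cite{Sc,Gu}.
\end{enumerate}

\section{Admissible profiles}\label{nec}

Let $\Phi^0(t,a)$ be the flow of $v^0$ and let $P^0(t,a)=p^0(t,\Phi^0(t,a))$. Let $J_\Gamma(t,y)$ be the Jacobian of $\Phi^0(t,\cdot):\Gamma\to\Gamma$. We set $\Sigma(y,X)=s^0(0,y)+\Sin(y,X)$.

\begin{lem}\label{prof}
The equation \eqref{P}, together with the definition of $V$, is equivalent to
\begin{equation}\label{Pcons}
\bD S=0,\qquad \partial_t\varrho+\dv_\Gamma(\varrho v^0)+\partial_X(\varrho V)=0,\qquad V|_{X=0}=0 .
\end{equation}
Its unique solution with initial value $\Sin$ is given by
\begin{equation}\label{Xi}
S\big(t,\Phi^0(t,y),\Xi(t,y,X)\big)=\Sin(y,X),\qquad
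\Xi=\frac1{J_\Gamma}\int_0^X\frac{\rho(P^0(0,y),\Sigma)}{\rho(P^0(t,y),\Sigma)}\,dX' .
\end{equation}
\end{lem}

\begin{proof}
If $\bD S=0$, then $\bD\varrho=\varrho\,\alpha(p^0,s^0+S)\X_{v^0}p^0$. On $\Gamma$ we have $\dv_\Gamma v^0+\partial_\nu(v^0\cdot\nu)=-\alpha(p^0,s^0)\X_{v^0}p^0$. This gives the equivalence. Next, \eqref{Pcons} says that the flow $(\Phi^0,\Xi)$ of $\bD$ preserves $S$, the measure $\varrho\,dy\,dX$ and the set $X=0$. This is \eqref{Xi}. The function $\partial_X\Xi$ is bounded above and below by positive constants and has bounded derivatives, so \eqref{Xi} does define a profile.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $(u^\eps)$ realize $S$. We use local coordinates $y^i$ on $\Gamma$, with the summation convention, and we fix $X_1>0$. By the trace theorem, the functions $u^\eps(t,y,\eps X)$ of $(t,y)$ converge in $H^{1/2}$ to $(v^0,p^0,s^0+S(\cdot,X))$, uniformly for $X\le X_1$. Their $(t,y)$-derivatives therefore converge strongly in $H^{-1/2}_{\rm loc}$. Smooth functions of them are bounded in $H^{1/2}$ and converge in $L^2$, hence weakly in $H^{1/2}$.

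The tangential momentum equations have the form
\[
\partial_tv^i+v^k\partial_kv^i+v^z\partial_zv^i+\Gamma^i(v,v)+\rho^{-1}\mathsf g^{ik}\partial_kp=0,
\]
where $\mathsf g^{ik}(y,z)$ and the quadratic forms $\Gamma^i$ come from the metric. Since $v^z=0$ for $z=0$, the norm of $v^z\partial_zv^i$ in $L^1(dt\,dy\,dX)$ on $X\le X_1$ is at most
\[
X_1\,\|\partial_zv^z\|_{L^2(z<\eps X_1)}\,\|\partial_zv^i\|_{L^2(z<\eps X_1)} .
\]
This tends to $0$, because $v^\eps\to v^0$ in $H^1$. The other terms pass to the limit in the sense of distributions, by the duality between $H^{1/2}$ and $H^{-1/2}$ and by dominated convergence in $X$. The limit is the tangential equation of the ground state on $\Gamma$, with $\varrho$ in place of $\rho(p^0,s^0)$. By subtraction, $(\varrho-\rho(p^0,s^0))\nabla_\Gamma p^0=0$. As $\rho_s\ne0$, this is \eqref{C}.

Let $\mathsf a\,dy\,dz$ be the volume element and let $\mathsf m^\eps=\eps^{-1}\mathsf a\rho v^z$. Conservation of mass gives
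\[
\mathsf m^\eps=-\int_0^X\big(\partial_t(\mathsf a\rho)+\partial_k(\mathsf a\rho v^k)\big)\,dX' .
\]
So $\mathsf m^\eps(\cdot,X)$ is bounded in $H^{-1/2}_{\rm loc}$ and converges weakly to $\mathsf a\varrho V$, where $V$ is defined by the last two equations of \eqref{Pcons}. Since the entropy converges strongly in $H^{1/2}$, we can pass to the limit in $\partial_t(\mathsf a\rho s)+\partial_k(\mathsf a\rho sv^k)+\partial_X(\mathsf m^\eps s)=0$. We get $\bD(s^0+S)=0$, that is, $\bD S=0$.
\end{proof}

From now on we assume \eqref{P} and \eqref{C}. Let $\Gamma_0$ be the closure of $\{y:\Sin(y,\cdot)\not\equiv0\}$ and let $N(t,y)=\nu(\Phi^0(t,y))$. By \eqref{Xi}, the condition \eqref{C} means that
\begin{equation}\label{CL}
\nabla_\Gamma P^0=0,\quad\text{hence}\quad \Phi^0_{tt}=-g(t,\Phi^0)\,N,\qquad\text{on }[0,T]\times\Gamma_0 .
\end{equation}

\section{WKB expansions}\label{wkb}

We prescribe the entropy $s=s^0(0,a)+\chi\Sin(y,X)$ and the mass density $\mu=\rho(p^0(0,a),s)$ as functions of the label $a$. With $F=\partial\Phi/\partial a$ and $J=\det F$, the Lagrangian form of \eqref{euler} is
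\begin{equation}\label{lag}
F^T\Phi_{tt}+\rho(p,s)^{-1}\nabla p=0,\qquad J=\mu/\rho(p,s),\qquad \varphi(\Phi)|_\Gamma=0 .
\end{equation}
We look for an expansion, with smooth $\Phi^j,P^j$ and with profiles $\tilde\Phi^j,\tilde P^j$,
\begin{equation}\label{ans}
(\Phi,p)\sim(\Phi^0,P^0)+\sum_{j\ge1}\eps^j\big[(\Phi^j,P^j)(t,a)+\chi\,(\tilde\Phi^j,\tilde P^j)(t,y,X)\big].
\end{equation}

\begin{prop}\label{app}
There are families $\Phi$, $\bar p$ and $\bar s=\underline s+\tilde s$ on $[-h,T]\times\overline\Omega$ with the following properties, where $\bar\rho=\rho(\bar p,\bar s)$.
\begin{enumerate}[(a)]
\item $\Phi(t,\cdot)$ is a diffeomorphism of $\overline\Omega$ with $J>0$, and $\Phi,F,J^{-1},\bar p,\nabla\bar p,\bar s\in\cB$. In the Gevrey case $\Phi,F,J^{-1},\bar p,\underline s,\tilde s\in\cG$.
\item $\underline s$, $\tilde s$ and $J\bar\rho$ do not depend on $t$, and $R=\bar\rho F^T\Phi_{tt}+\nabla\bar p$ is negligible.
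\item $\underline s-s^0(0,\cdot)$ and $\tilde s-\chi\Sin$ are negligible. The pair $(\Phi,\bar p)$ has an expansion \eqref{ans}, with terms extended smoothly to $t<0$, whose remainder of order $n$ is in $\eps^n\cB$. For $t\ge0$ and $y\in\Gamma$,
\begin{equation}\label{first}
N\cdot(X\partial_z\Phi^0+\Phi^1+\tilde\Phi^1)=\Xi .
\end{equation}
\item The function $u_{\rm app}$ defined by $u_{\rm app}\circ\Phi=(\Phi_t,\bar p,\bar s)$ satisfies \eqref{rate}.
\end{enumerate}
\end{prop}

\begin{proof}
We proceed in four steps.

\smallskip\noindent\textbf{Step 1: the profile equations.}
Insert \eqref{ans} into the first two equations of \eqref{lag}. The \emph{regular part} of the result is obtained by deleting $\Sin$ and all the $\tilde\Phi^j,\tilde P^j$. In the rest, the \emph{layer part}, we expand the smooth factors in powers of $z=\eps X$. The cut-off $\chi$ produces only negligible terms.

Let $\rho_*=\rho(P^0,\Sigma)$. At order $\eps^0$, the layer part of the tangential momentum equation is $(\rho_*^{-1}-\rho(P^0,s^0(0,y))^{-1})\partial_yP^0$, which vanishes by \eqref{CL}. For $j\ge1$ we take the layer parts of the mass equation and of the normal momentum equation at order $\eps^{j-1}$, and of the tangential momentum equation at order $\eps^j$. They read
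\begin{align}
J_\Gamma\,N\cdot\partial_X\tilde\Phi^j&=\ell^j_1,\label{c1}\\
\Phi^0_{tt}\cdot\partial_X\tilde\Phi^j+\rho_*^{-1}\partial_X\tilde P^j&=\ell^j_2,\label{c2}\\
\partial_y\Phi^0\cdot\tilde\Phi^j_{tt}+\Phi^0_{tt}\cdot\partial_y\tilde\Phi^j&=\ell^j_3 .\label{c3}
\end{align}
The profiles $\ell^j_1,\ell^j_2$ are determined by the terms of index less than $j$. The profile $\ell^j_3$ also involves $P^j$ and $\tilde P^j$. All three vanish for $y\notin\Gamma_0$ if the layer terms on which they depend do. The boundary condition at order $\eps^j$ prescribes $N\cdot(\Phi^j+\tilde\Phi^j|_{X=0})$ on $\Gamma$ in terms of lower indices.

The regular part at order $\eps^j$ is the linearization of \eqref{lag} at the ground state, with a known source. Let $F^0,J^0,\rho^0,\alpha^0$ refer to the ground state. Write $\Phi^j=F^0\eta/J^0$ and $P^j=q+\eta\cdot\nabla P^0/J^0$. The linearization then takes the form
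\begin{equation}\label{outer}
(\rho^0/J^0)(F^0)^TF^0\,\eta_{tt}+\nabla q=l_1(\eta,\eta_t,q),\qquad \alpha^0J^0q+\dv\eta=l_2(\eta),
\end{equation}
where $l_1,l_2$ are affine functions with smooth coefficients.

\smallskip\noindent\textbf{Step 2: resolution.}
Assume that the terms of index less than $j$ are known on $[0,T]$ and that their layer parts vanish for $y\notin\Gamma_0$. We look for $\tilde\Phi^j,\tilde P^j$ with the same property. By \eqref{CL} we may then replace $\Phi^0_{tt}$ by $-gN$ in \eqref{c2} and \eqref{c3}. Integrating from $X=+\infty$, we get $N\cdot\tilde\Phi^j$ from \eqref{c1}, and then $\tilde P^j$ from \eqref{c2}.

The value of $\eta\cdot\nu$ on $\Gamma$ is now prescribed. We lift it, extend the coefficients of \eqref{outer} to $t\ge-1$, and extend the sources so that they vanish near $t=-1$. After differentiating its second equation in time, \eqref{outer} is a symmetric hyperbolic system for $(\eta_t,q,\eta)$. Thus (E1) gives $\Phi^j$ and $P^j$.

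The tangential part $\mathsf t$ of $\tilde\Phi^j$ satisfies $N\cdot\partial_y\mathsf t=-\mathsf t\cdot\partial_yN$. Hence \eqref{c3} is a linear second order ordinary differential equation in $t$ for $\mathsf t$, with parameters $(y,X)$. We solve it with zero initial data. The new layer terms are profiles and vanish for $y\notin\Gamma_0$, which completes the induction.

For $j=1$, the boundary condition says that the left side of \eqref{first} vanishes at $X=0$. The mass equation says that its $X$-derivative is $\rho(P^0(0,y),\Sigma)/(J_\Gamma\rho_*)$. This proves \eqref{first}.

\smallskip\noindent\textbf{Step 3: summation and regularization.}
We sum \eqref{ans} by Borel's lemma. By a continuous linear extension, the regular parts become a bounded family of Schwartz functions of $(t,a)\in\R^{1+d}$. The layer parts, with the factor $\chi$, become a bounded family of Schwartz functions of $(t,a,X)\in\R^{2+d}$. The errors in \eqref{lag} are negligible for $t\ge0$. They remain so on $[-h,T]$ by Taylor's formula at $t=0$, since time derivatives cost no power of $\eps$.

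In the Gevrey case we apply to each of these Schwartz functions, including $\Phi^0$ and $P^0$, a smooth Fourier cut-off at frequency $1/h$. We then multiply the layer parts by a cut-off in $hX$, equal to $1$ near $0$ and supported in $|hX|\le1$. We do the same, without the variable $t$, for $s^0(0,\cdot)$, $\chi\Sin$ and $p^0(0,\cdot)$, which define $\underline s$, $\tilde s$ and $\mu$. All these changes are negligible. By Bernstein's inequality the new functions, and each of their derivatives, are uniformly Gevrey in the variables $(t,a,X)/h$. On a layer part $Z_k$ acts as $Z_k+\varphi^{-1}(Z_k\varphi)X\partial_X$. After multiplication by $h^2$, this vector field has uniformly Gevrey coefficients in the same variables on $X\le1/h$. Since $h^2=\eps^{\delta/2}$, the families $\Phi,F,\underline s,\tilde s,\mu$ belong to $\cG$.

In both cases we make two more negligible changes. We subtract $\chi(a)(\Phi-\pi\circ\Phi)(t,y)$ from $\Phi$, so that $\Phi(t,\Gamma)\subset\Gamma$. Then we define $\bar p$ by $\rho(\bar p,\bar s)=\mu/J$, which is possible since $\rho_p>0$. The Gevrey bounds persist, by composition and by the implicit function theorem in Gevrey classes.

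The mass equation bounds $J$ from below. The map $\Phi(t,\cdot):\Gamma\to\Gamma$ is close to $\Phi^0(\max(t,0),\cdot)$, hence homotopic to the identity. So the degree of $\Phi(t,\cdot)$ is $1$ over $\Omega$ and $0$ outside $\overline\Omega$. As $J>0$, it is a diffeomorphism of $\overline\Omega$. This proves (a), (b) and (c).

\smallskip\noindent\textbf{Step 4: proof of (d).}
The map $(t,a)\mapsto(t,\Phi)$ is uniformly bi-Lipschitz. It is therefore enough to show that $(u_{\rm app}-u^\eps_S)\circ\Phi$ is $O(\eps)$ and has space-time gradient $O(\eps+\langle X\rangle^{-1})$. By (c), these bounds hold for $\Phi-\Phi^0$, $\Phi_t-\Phi^0_t$ and $\bar p-P^0$, hence for $u^0\circ\Phi-u^0\circ\Phi^0$. By \eqref{Xi}, it remains to consider, near $\Gamma$,
\[
S\big(t,\pi(\Phi),\varphi(\Phi)/\eps\big)-S\big(t,\Phi^0(t,y),\Xi\big).
\]
By \eqref{first} and Taylor's formula, the two arguments differ by $O(\eps\langle X\rangle^2)$, and their gradients differ by $O(\langle X\rangle)$. Each gradient is $O(1/\eps)$, and both $\varphi(\Phi)/\eps$ and $\Xi$ are at least $X/C$. The rapid decay of $S$ gives the bounds.
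\end{proof}

\section{Reduction of the system}\label{red}

\subsection{The equations of a perturbation}
We define $U=(w,q,\sigma)$ by
\[
v\circ\Phi=\Phi_t+J^{-1}Fw,\qquad p\circ\Phi=\bar p+q,\qquad s\circ\Phi=\bar s+\sigma .
\]
The particle derivative becomes $D=\partial_t+b\cdot\nabla$ with $b=J^{-1}w$. Piola's identity gives $J(\dv v)\circ\Phi=J_t+\dv w$. Bars will denote values at $(\bar p,\bar s)$. We set
\[
M=J^{-1}F^TF,\qquad G=\bar\rho M,\qquad A=F^T\Phi_{tt},\qquad \theta=J_t/J=-\bar\alpha\,\bar p_t .
\]
Then \eqref{euler} is equivalent to $w\cdot\nu=0$ on $\Gamma$ and
\begin{gather*}
\rho MDw+\nabla q+\rho F^T\big(J^{-1}F_t+D(J^{-1}F)\big)w+(\rho-\bar\rho)A=-R,\\
\alpha JDq+\dv w+\alpha\,w\cdot\nabla\bar p+(\alpha-\bar\alpha)J\bar p_t=0,\qquad D\sigma+J^{-1}w\cdot\nabla\bar s=0 .
\end{gather*}
This is the case $f=(-R,0,0)$ of the problem
\begin{equation}\label{sys}
\bS(U)DU+LU+\bC U=f+\mathbf q(U),\qquad w\cdot\nu|_\Gamma=0 ,
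\end{equation}
where $\bS(U)=\mathrm{diag}(\rho M,\alpha J,1)$, $LU=(\nabla q,\dv w,0)$ and
\[
\bC U=\big(cw+cq+\bar\rho_s\sigma A,\;\; cw+cq+\bar\alpha_sJ\bar p_t\,\sigma,\;\; J^{-1}w\cdot\nabla\bar s\big).
\]
The remainder $\mathbf q(U)$ is a sum of quadratic monomials in $U$, each multiplied by a factor $\eps^{-1}c\,\Psi(\bar p,\bar s,q,\sigma)$, where $\Psi$ is as regular as $\rho$. Any other $f=(f_1,0,0)$ corresponds to a given force in \eqref{euler}. We also write \eqref{sys} as
\begin{equation}\label{sys2}
\cL U=f+Q(U),\qquad \cL=\bS(0)\partial_t+L+\bC .
\end{equation}
By \eqref{split}, $Q(U)$ has the same form as $\mathbf q(U)$, with quadratic monomials in
\[
\hat U=(U,\;ZU,\;w\cdot\nu/\varphi).
\]

\subsection{The buoyancy coefficient}
We set $\kappa=-J^{-1}\bar\rho_s\,(A\cdot\nu)\,\partial_\nu\tilde s$.

\begin{lem}\label{kap}
For every vector $\eta$,
\begin{equation}\label{kap1}
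-J^{-1}\bar\rho_s\,(\eta\cdot\nabla\bar s)\,A=\kappa\,(\eta\cdot\nu)\,\nu+c\eta .
\end{equation}
The families $\eps\kappa$ and $\hat\kappa=\eps^{-1}(\eps+\varphi)^2\kappa$ are coefficients. For $t\ge0$,
\begin{equation}\label{kap2}
\kappa=\eps^{-1}\chi\,\mathsf k(t,y,X)+O(1),\qquad \mathsf k=J_\Gamma^{-1}\,\partial_X\Xi\;\cN(t,\Phi^0,\Xi).
\end{equation}
\end{lem}

\begin{proof}
In the Gevrey case all these quantities are in $\cG^*$, so we only discuss $\cB$. We have $\nabla\bar s=\nu\,\partial_\nu\tilde s+c$. Up to negligible terms, $\partial_\nu\tilde s=\eps^{-1}\chi\partial_X\Sin$, and the components of $A-(A\cdot\nu)\nu$ are the $-\bar\rho^{-1}Z_i\bar p$. Moreover $Z_i\bar p\in(Z_iP^0)(t,y)+z\cB+\eps\cB$. By \eqref{CL}, the product $(Z_iP^0)(t,y)\,\partial_X\Sin$ vanishes for $t\ge0$, and so it is negligible on $[-h,T]$. Hence $(A-(A\cdot\nu)\nu)\,\partial_\nu\tilde s\in\cB$, which is \eqref{kap1}. The second statement follows from the decay of $\Sin$.

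Finally, for $y\in\Gamma_0$, \eqref{CL} and \eqref{first} give $A\cdot\nu=\partial_z\Phi\cdot\Phi_{tt}=-g\,\partial_X\Xi+O(\eps+z)$ and $J=J_\Gamma\partial_X\Xi+O(\eps+z)$. Since $\partial_X\Sin=\partial_X\Xi\;(\partial_XS)(t,\Phi^0,\Xi)$, we get \eqref{kap2}.
\end{proof}

\subsection{The good unknowns}
Let $U$ be smooth on $[t_0,t_1]\times\overline\Omega$, with $w\cdot\nu|_\Gamma=0$ and $\|U\|_{W^{2,\infty}}\le\eps^4$. It defines $\rho$, $\alpha$, $b$ and $D$. We consider a smooth solution $\dot U=(\dot w,\dot q,\dot\sigma)$ of the linear problem
\begin{equation}\label{lin}
\bS(U)D\dot U+L\dot U+\bC\dot U=f=(f_1,f_2,f_3),\qquad \dot w\cdot\nu|_\Gamma=0 .
\end{equation}
We define the displacement $\xi$ by $D\xi=\xi\cdot\nabla b+J^{-1}\dot w$ and $\xi(t_0)=0$. Then we set
\[
\eta=J\xi,\qquad W=\dot w+\theta\eta,\qquad \sigma'=\dot\sigma+\xi\cdot\nabla\bar s,\qquad r=J^{-1}\dv\eta+\alpha\dot q ,
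\]
and $\cV=(W,\dot q,\eta,\sigma',r)$.

\begin{prop}\label{good}
We have $W\cdot\nu=0$ on $\Gamma$ and
\begin{equation}\label{aug}
\begin{gathered}
\rho MDW+\nabla\dot q+\kappa(\eta\cdot\nu)\nu=f_1+O(\cV),\qquad \alpha JD\dot q+\dv W=f_2+O(\cV),\\
D\eta=W+O(\eps)\eta,\qquad D\sigma'=f_3+O(\cV),\qquad Dr=J^{-1}f_2+O(\cV).
\end{gathered}
\end{equation}
Here $O(\cV)$ is the product of $\cV$ by a uniformly bounded matrix. If $U=0$, these are matrices of coefficients, and $\partial_t\eta=W$.
\end{prop}

\begin{proof}
For every function $\phi$, the definition of $\xi$ gives
\[
D(\xi\cdot\nabla\phi)=J^{-1}\dot w\cdot\nabla\phi+\xi\cdot\nabla D\phi,\qquad
D\dv\xi=\dv(J^{-1}\dot w)+\xi\cdot\nabla\dv b .
\]
With $\phi=\varphi$ we get $D(\xi\cdot\nu)=(\xi\cdot\nu)\,\partial_\nu(b\cdot\nu)$ on $\Gamma$. So $\xi$ and $W$ are tangent to $\Gamma$. With $\phi=\bar s$ we get $D\sigma'=f_3+\xi\cdot\nabla(b\cdot\nabla\bar s)$. With $\phi=\log J$ we get
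\begin{equation}\label{dveta}
D(J^{-1}\dv\eta)=J^{-1}(\dv\dot w+\eta\cdot\nabla\theta)+\xi\cdot\nabla(J^{-1}\dv w).
\end{equation}
Also $D\eta=W+\eta\cdot\nabla b+(b\cdot\nabla\log J)\eta$. In these formulas the terms containing $b$ or $w$ are $O(\eps)\eta$, by the smallness of $U$.

We substitute $\dot\sigma=\sigma'-\xi\cdot\nabla\bar s$ in the first two equations of \eqref{lin}. By \eqref{kap1}, the first one gives the equation of $W$. Since $\nabla\bar p$ is a coefficient, we have $\nabla\theta=-\bar\alpha_s\bar p_t\nabla\bar s+c$. So the second one becomes
\[
\alpha JD\dot q+\dv\dot w+\eta\cdot\nabla\theta=f_2+O(\cV).
\]
Together with \eqref{dveta}, this gives the equation of $r$. It also gives the equation of $\dot q$, because $\dv W=\dv\dot w+\eta\cdot\nabla\theta+\theta J(r-\alpha\dot q)$.
\end{proof}

\subsection{Normal derivatives}
We set $Y=(\curl(Mw),\nabla\sigma)$, where $\curl\phi=(\partial_i\phi_j-\partial_j\phi_i)_{i,j}$.

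\begin{lem}\label{norm}
A solution of $\cL U=f$ satisfies
\begin{align}
(\nabla q,\nabla(w\cdot\nu))&=c\cdot(U,ZU,f),\label{n0}\\
\nabla U&=cY+\eps^{-1}c\cdot(U,ZU,f),\label{n1}\\
\partial_tY&=cY+\eps^{-2}c\cdot(U,ZU,f,\nabla f).\label{n2}
\end{align}
For a solution of \eqref{sys} the same identities hold with $DY$ in place of $\partial_tY$, and with additional terms on the right. Each of these terms is a product of $\eps^{-K}c\,\Psi(\bar p,\bar s,q,\sigma)$ and of two or more factors taken from $U$, $f$ and their first derivatives, at most two factors being differentiated.
\end{lem}

\begin{proof}
The first two equations and \eqref{split} give \eqref{n0}. In the collar,
\[
\curl(Mw)=\nu\wedge M\partial_\nu w+cZw+\eps^{-1}cw .
\]
The map $e\mapsto(\nu\cdot e,\nu\wedge Me)$ is uniformly injective, since $Me\cdot e=0$ on its kernel. Away from $\Gamma$ we have $\partial_\nu=\varphi^{-1}Z_{d+1}$. This gives \eqref{n1}. For a solution of \eqref{sys} we replace $f$ by $f+Q(U)$ in both identities.

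The first equation of \eqref{sys} can be written
\[
D(Mw)+\rho^{-1}\nabla q=(DM)w+\rho^{-1}\big(f+\mathbf q(U)-\bC U\big)_1 ,
\]
and its right side contains no derivative of $U$. We take its curl. The linear terms on the right of $D\curl(Mw)$ are $c\nabla U+\eps^{-1}c\cdot(U,\nabla q,f,\nabla f)$. Next, $w\cdot\nabla\bar s=cw+\eps^{-1}c\,(w\cdot\nu)$ by \eqref{split}. So the linear terms on the right of $D\nabla\sigma$ are $c\nabla w+\eps^{-1}c\nabla(w\cdot\nu)+\eps^{-2}cw+\nabla f_3$. We now insert \eqref{n0} and \eqref{n1}. The nonlinear terms have the stated form, and they are absent for the equation $\cL U=f$.
\end{proof}

\section{Stability}\label{secstab}

\subsection{$L^2$ estimate}
We call $\lambda\in[0,C\eps^{-1/2}]$ a \emph{rate} on $[t_0,t_1]$ if there is a Lipschitz function $\kappa_0=\kappa+O(1)$ on $[t_0,t_1]\times\overline\Omega$ such that
\[
|\nabla\kappa_0|\le C\eps^{-2},\qquad -\kappa_0\;\nu\cdot G^{-1}\nu\le\lambda^2,\qquad \partial_t\kappa_0\le C(\kappa_0^++\lambda^2).
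\]
There are two examples.
\begin{enumerate}[(R1)]
\item Under \eqref{RT}, $\lambda=0$ is a rate on $[-\eps,T]$. Indeed, by \eqref{kap2} we can take $\kappa_0=\eps^{-1}\chi\,\mathsf k(\max(t,0),y,X)$, since $(\Phi^0,\Xi)$ is the flow of $\bD$ and $\partial_t\kappa=O(1/\eps)$.
\item Any $\lambda$ of exact order $\eps^{-1/2}$ such that $\lambda^2\ge-\kappa\,\nu\cdot G^{-1}\nu$ is a rate, with $\kappa_0=\kappa$. In particular a large multiple of $\eps^{-1/2}$ is always a rate on $[-h,T]$.
\end{enumerate}

\begin{lem}\label{L2}
Let $\lambda$ be a rate. In the setting of Proposition \ref{good}, let
\[
\cE=\int_\Omega\rho MW\cdot W+\alpha J\dot q^2+|\eta|^2+\sigma'^2+r^2+\kappa_0(\eta\cdot\nu)^2+2\lambda^2G\eta\cdot\eta .
\]
Then, with norms in $L^2(\Omega)$,
\begin{gather*}
\|\cV\|+\lambda\|\eta\|+\|\dot w\|+\eps\|\dot\sigma\|\le C\cE^{1/2},\qquad \cE(t_0)^{1/2}\le C\|\dot U(t_0)\|,\\
(\cE^{1/2})'\le(\lambda+C)\,\cE^{1/2}+C\|f\| .
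\end{gather*}
\end{lem}

\begin{proof}
We have $(\eta\cdot\nu)^2\le(\nu\cdot G^{-1}\nu)\,G\eta\cdot\eta$. So the last two terms of the integrand add up to at least $\kappa_0^+(\eta\cdot\nu)^2+\lambda^2G\eta\cdot\eta$. This gives the first bound. The second one holds because $\eta(t_0)=0$.

We differentiate $\cE$ using \eqref{aug}. The terms in $\nabla\dot q$ and $\dv W$ cancel, by the boundary condition. The terms $\kappa_0(\eta\cdot\nu)(W\cdot\nu)$ cancel too. As $\kappa-\kappa_0$, $\eps\kappa_0$ and $b\cdot\nabla\kappa_0$ are bounded, we get
\[
\cE'\le4\lambda^2\int G\eta\cdot W+C\cE+C\|f\|\,\cE^{1/2}.
\]
The first term is at most $2\lambda\int(GW\cdot W+\lambda^2G\eta\cdot\eta)\le2\lambda(1+C\eps^4)\cE$.
\end{proof}

\subsection{Higher order estimates}
We set $\|U(t)\|_m=\sum_{|\beta|\le m}\|\partial_{t,a}^\beta U(t)\|_{L^2(\Omega)}$. For $m\ge d+5$, expressing the time derivatives by means of \eqref{sys} gives
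\begin{equation}\label{time}
\|U\|_m\le\eps^{-K}(\|U\|_{H^m}+\|f\|_m)\qquad\text{if}\quad \|U\|_{H^m}+\|f\|_m\le\eps^K .
\end{equation}

\begin{prop}\label{high}
For each $m\ge d+6$ there is $K$ with the following property. Let $\lambda$ be a rate on $[t_0,t_1]$. Let $U$ be a smooth solution of \eqref{sys} with $\|U\|_{m-1}+\|f\|_m\le\eps^K$ on $[t_0,t_1]$. Then
\[
\|U(t)\|_m\le\eps^{-K}e^{\lambda(t-t_0)}\big(\|U(t_0)\|_m+\sup\|f\|_m\big).
\]
\end{prop}

\begin{proof}
Let
\[
\mathfrak M=\|U(t_0)\|_m+\sup\|f\|_m+\sup e^{-\lambda(t-t_0)}\big(\|U\|_{m-1}+\|f\|_m\big)\|U\|_m .
\]
We call a function of $t$ \emph{controlled} if it is at most $\eps^{-K'}e^{\lambda(t-t_0)}\mathfrak M$, where $K'$ depends only on $m$ and $d$. It suffices to show that $\|U\|_m$ is controlled, because for $K>K'$ the last term of $\mathfrak M$ is then absorbed.

The nonlinear terms met below are products of $\eps^{-K'}c\,\Psi$ and of at least two derivatives of $(U,f)$, each of order at most $m$, with total order at most $m+1$. All the factors but one have order at most $(m+1)/2<m-1-d/2$. By Sobolev's embedding, the $L^2$ norms of these terms are controlled.

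\smallskip\noindent\textbf{Conormal estimates.}
Let $U_I=(\ZZ^Iw,Z^Iq,Z^I\sigma)$ with $|I|=j\le m$. We apply $(\ZZ'^I,\ZZ''^I,Z^I)$ to the three equations of \eqref{sys}. By \eqref{lie}, $L$ produces no commutator. By \eqref{leib}, $U_I$ solves \eqref{lin} with a source which consists of the following terms:
\begin{enumerate}[$\bullet$]
\item derivatives of $f$ and nonlinear terms, which are controlled;
\item terms $\eps^{-1}cU_{I'}$ with $|I'|<j$, which come from $\bC$;
\item terms $c\cdot(w_{I'},q_{I'})$ with $|I'|\le j$, which come from $\bS(0)\partial_t$.
\end{enumerate}
The last terms contain no $\sigma_{I'}$, because the last diagonal entry of $\bS$ is $1$. Let $E_j$ be the sum of the quantities $\cE^{1/2}$ attached to the $U_I$ with $|I|=j$. Lemma \ref{L2} gives
\[
E_j'\le(\lambda+C)E_j+C\eps^{-2}\sum_{i<j}E_i+\text{controlled terms}.
\]
By Gronwall's lemma and induction on $j$, the $E_j$ are controlled. So are the $\|Z^IU\|$ for $|I|\le m$.

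\smallskip\noindent\textbf{Normal estimates.}
For $0\le k\le j\le m$ we set
\[
N_{j,k}=\sum_{|I|\le j-k,\ |\beta|\le k}\|Z^I\partial_a^\beta U\|,\qquad
Y_{j,k}=\sum_{|I|=j-k,\ |\beta|=k-1}\|Z^I\partial_a^\beta Y\| .
\]
The $N_{j,0}$ are controlled, and $\|U\|_j\le C\sum_kN_{j,k}$. Let $k\ge1$, and assume that $\|U\|_{j-1}$ and $N_{j,k-1}$ are controlled. We apply $Z^I\partial_a^\beta$, with $|I|=j-k$ and $|\beta|=k-1$, to the nonlinear forms of \eqref{n2} and \eqref{n1}. The commutator with $D$ is a nonlinear term. A linear term in $U$ in which a coefficient is differentiated is bounded by $\eps^{-K'}\|U\|_{j-1}$. The term $Z^I\partial_a^\beta ZU$ is bounded by $C(N_{j,k-1}+\|U\|_{j-1})$. Since $b$ is tangent to $\Gamma$ and $\dv b$ is bounded, we obtain
\[
Y_{j,k}'\le CY_{j,k}+\text{controlled terms},\qquad N_{j,k}\le CY_{j,k}+\text{controlled terms}.
\]
So $N_{j,k}$ is controlled. We conclude by induction on $k$ and on $j$.
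\end{proof}

\subsection{Proof of Theorem \ref{stab}}\label{endstab}
Let $\vartheta$ be a cut-off equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[0,\infty)$. We consider \eqref{sys} with
\begin{equation}\label{force}
f=(-\vartheta(t/h)R,0,0),\qquad U=0\quad\text{for }t\le-h/2 .
\end{equation}
The compatibility conditions hold trivially, $f$ is negligible, and for $t\ge0$ the system is exactly \eqref{euler}. We combine (E2), Proposition \ref{high} with the rate (R1), and a continuity argument. For small $\eps$ the solution $U^\eps$ exists on $[-h,T]$, and it is negligible. By Proposition \ref{app}(d), the corresponding $u^\eps$ satisfies \eqref{rate}.

Under \eqref{RT}, any family of solutions for which $U^\eps$ is negligible is stable. Indeed, passing from $u-u^\eps$ to $U-U^\eps$, or back, costs a fixed power of $\eps$ in $H^m$. The claim then follows from \eqref{time} and Proposition \ref{high} with $\lambda=0$, by the same continuity argument. \qed

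\section{Existence without a sign condition}\label{gev}

We work in the Gevrey case. To finish the proof of Theorem \ref{main}, it suffices to show that the solution of \eqref{sys}, \eqref{force} still exists on $[-h,T]$ and is negligible.

\subsection{Gevrey norms}
Let $0<\tau\le\eps^\delta$, and let $E$ be one of the spaces $L^2$, $H^m$, $L^\infty$ on $\Omega$. At a fixed time we set
\[
\omega_j=\frac{\tau^j}{j!^\gamma},\qquad f_j^E=\Big(\sum_{|I|=j}\|Z^If\|_E^2\Big)^{1/2},\qquad |f|_{E,\tau}=\sum_{j\ge0}\omega_jf_j^E .
\]
We have $\omega_j\binom jk=\omega_k\omega_{j-k}\binom jk^{1-\gamma}$, and $\binom jk\ge j-k+1$ for $1\le k\le j$. Hence
\begin{equation}\label{wts}
\omega_j\tbinom jk\le\omega_k\,\omega_{j-k},\qquad\text{and}\qquad
\omega_j\tbinom jk\le\tau^{-1}\omega_k\,(j-k+1)\,\omega_{j-k+1}\quad\text{if }k\ge1 .
\end{equation}
For $\tau/2\le\tau'<\tau$, the definition gives
\begin{equation}\label{loss}
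|Zf|_{E,\tau'}\le C\tau^{-1}(1-\tau'/\tau)^{-\gamma}\,|f|_{E,\tau}.
\end{equation}

\begin{lem}\label{calc}
The following statements hold for small $\eps$, uniformly in $\tau\le\eps^\delta$.
\begin{enumerate}[(i)]
\item Let $c$ be a matrix of coefficients and $c_k=(\sum_{|I|=k}\|c^{(I)}\|_{L^\infty}^2)^{1/2}$. Then $c_0\le C$ and $\sum_{k\ge1}k\,\omega_kc_k\le C\tau$. If $f\in\cG^*$ is negligible, then $|f|_{H^m,\tau}=O(\eps^\infty)$.
\item Replacing $Z$ by a twisted family changes $|\cdot|_{E,\tau}$ by a bounded factor. Moreover
\[
|ff'|_{L^2,\tau}\le|f|_{L^\infty,\tau}|f'|_{L^2,\tau},\qquad |f|_{H^m,\tau}\simeq\sum_{|\beta|\le m}|\partial_a^\beta f|_{L^2,\tau},
\]
and $|f/\varphi|_{H^m,\tau}\le C|f|_{H^{m+1},\tau}$ if $f|_\Gamma=0$.
\item Let $m>d$, and write $|\cdot|$ for $|\cdot|_{H^m,\tau}$. If $|\hat U|,|\hat U'|\le\eps$, then
\[
|Q(U)-Q(U')|\le\eps^{-K}\big(|\hat U|+|\hat U'|\big)\,|\hat U-\hat U'| .
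\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) For any two twisted families, $\|\mathrm{Id}^{(I)}\|_{W^{m,\infty}}\le C_m^{|I|+1}|I|!^\gamma$. By \eqref{leib}, the $c^{(I)}$ therefore obey the same bounds as the $Z^Ic$. Thus $c_k\le C_k$, and also $c_k\le\eps^{-K}(C\eps^{-\delta/2})^kk!^\gamma$. We use the first bound for $k\le k_0$. For $k>k_0$ the second one gives $\tau^{-1}\omega_kc_k\le\eps^{-K-\delta}(C\eps^{\delta/2})^k$. So the tail of the sum is smaller than any given power of $\eps$ if $k_0$ is large. The same splitting applies to $f$.

(ii) The first statement and the product estimate follow from \eqref{leib} and \eqref{wts}. The jet $\mathsf jf=(\partial_a^\beta f)_{|\beta|\le m}$ satisfies $\mathsf j(Z_kf)=\ZZ_k\,\mathsf jf$ for a certain twisted family. This gives the equivalence of norms. The last statement follows from $Z_k(f/\varphi)=\varphi^{-1}(Z_k-\varphi^{-1}Z_k\varphi)f$ and from Hardy's inequality.

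(iii) For positive $j_1,\dots,j_n$ with sum $j$, we have $n!\,j_1!\cdots j_n!\le j!$. So, for $\Psi$ of Gevrey order $\gamma$, Fa\`a di Bruno's formula gives
\[
|\Psi(\mathsf u)|_{L^\infty,\tau}\le C\sum_{n\ge0}\Big(C\sum_{j\ge1}\omega_j\,\mathsf u_j^{L^\infty}\Big)^n .
\]
For $\mathsf u=(\bar p,\bar s,U,U')$ the inner sum is $O(\eps^\delta)$, by (i) and Sobolev's embedding. So $\Psi(\mathsf u)$ is bounded in this norm, and the same is true for each derivative of $\Psi$. The chain rule and (ii) then give $|\Psi(\mathsf u)|\le\eps^{-K}$. By \eqref{wts}, $|\cdot|$ is an algebra norm, up to a constant. The estimate now follows from the form of $Q$ and the mean value formula.
\end{proof}

\subsection{Linear estimate}
For $\varsigma\in[1/2,1]$ we set
\[
\tau(t)=\varsigma\,\eps^\delta e^{-\Lambda(t+h)},\qquad [f]_{m,\varsigma}=\sup_{-h\le t\le T}|f(t)|_{H^m,\tau(t)} .
\]

\begin{prop}\label{gevlin}
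One can fix $\Lambda$, independent of $\eps$, so that the following holds for every $m$, with some $K=K(m)$. Let $f$ be smooth and zero for $t\le-h/2$. Let $U$ be the solution of $\cL U=f$, $w\cdot\nu|_\Gamma=0$, given by \emph{(E1)}. Then, for $1/2\le\varsigma'<\varsigma\le1$,
\[
[\hat U]_{m,\varsigma'}\le\big(\eps(\varsigma-\varsigma')\big)^{-K}[f]_{m,\varsigma}.
\]
\end{prop}

\begin{proof}
We proceed in four steps.

\smallskip\noindent\textbf{Step 1: one more unknown.}
We use Proposition \ref{good} with zero as the base point and with $\dot U=U$. Let
\[
\Theta=\sqrt\eps\,\nabla\log(\eps+\varphi)=\frac{\sqrt\eps\,\nu}{\eps+\varphi},\qquad \zeta=\Theta\cdot\eta ,
\]
and add $\zeta$ to the components of $\cV$. The system is
\begin{equation}\label{aug2}
\begin{gathered}
G\partial_tW+\nabla q=-\hat\kappa\zeta\,\Theta+c\cV+f_1,\qquad \bar\alpha J\partial_tq+\dv W=c\cV+f_2,\\
\partial_t\zeta=\Theta\cdot W,\qquad \partial_t(\eta,\sigma',r)=c\cV+cf .
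\end{gathered}
\end{equation}
By \eqref{lie}, $\ZZ'^I\Theta=\sqrt\eps\,\nabla Z^I\log(\eps+\varphi)$. In the collar this is either $0$ or
\[
\sqrt\eps\,\nu\,\partial_z(z\partial_z)^k\log(\eps+z)=\sqrt\eps\,\nu\;\partial_\ell^k\Big(\frac{e^\ell}{\eps+e^\ell z}\Big)\Big|_{\ell=0},\qquad k=|I| .
\]
We apply Cauchy's inequality on the complex disc $|\ell|\le1$. Away from $\Gamma$, $\Theta$ is uniformly Gevrey. Hence, for every vector $e$,
\begin{equation}\label{theta}
|\ZZ'^I\Theta\cdot e|\le C^{k+1}k!^\gamma\big(|\Theta\cdot e|+|e|\big).
\end{equation}

\smallskip\noindent\textbf{Step 2: the energy inequality.}
Let $\cV_I$ be obtained by applying $\ZZ^I$ to $W$, $\ZZ''^I$ to $\zeta$, and $Z^I$ to the other components. We fix an integer $n>\eps^{-1/2}+1$. For $0\le j\le n$ we set
\[
x_j=\omega_j\Big(\sum_{|I|=j}\|\cV_I\|^2\Big)^{1/2},\qquad
x_j^*=\omega_j\Big(\sum_{|I|=j}\|\Theta\cdot W_I\|^2\Big)^{1/2}.
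\]
We write $\|x\|_\pm^2=\sum_{j\le n}\langle j\rangle^{\pm1}x_j^2$. The letter $\mathsf b$ denotes any nonnegative sequence with $\sum\langle k\rangle\mathsf b_k\le C$. Convolution by $\mathsf b$ is bounded for both norms $\|\cdot\|_\pm$. Let
\[
\mathcal H=\sum_{|I|\le n}\omega_{|I|}^2\int_\Omega GW_I\cdot W_I+\bar\alpha Jq_I^2+|(\eta_I,\sigma'_I,r_I,\zeta_I)|^2\;\simeq\;\sum_{j\le n}x_j^2 .
\]
We apply $\ZZ'^I,\ZZ''^I,\ZZ''^I,Z^I$ to the four equations of \eqref{aug2}, and multiply by $\omega_{|I|}^2\cV_I$. The terms $\nabla q_I$ and $\dv W_I$ cancel after integration. The other contributions to $\mathcal H'$ are as follows.
\begin{enumerate}[$\bullet$]
\item The derivatives of the weights give at most $-C^{-1}\Lambda\sum jx_j^2$.
\item The terms $c\cV$ and $cf$, and the time derivatives of $G$ and $\bar\alpha J$, give at most $C\mathcal H+C|f|^2_{L^2,\tau}$. This follows from the first inequality of \eqref{wts} and Lemma \ref{calc}(i).
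\item The commutators with $G\partial_t$ and $\bar\alpha J\partial_t$ contain $k\ge1$ derivatives of a coefficient and $j-k+1$ derivatives of $\cV$. By the second inequality of \eqref{wts} and Lemma \ref{calc}(i), they give at most
\[
C\sum_jx_j\sum_{k=1}^j\tau^{-1}\omega_kc_k\,(j-k+1)\,x_{j-k+1}\le C\|x\|_+^2 .
\]
\item By \eqref{lie} and \eqref{theta}, the two terms containing $\Theta$ give at most
\[
\sum_j(x_j+x_j^*)(\mathsf b*x)_j+\sum_jx_j\big(\mathsf b*(x+x^*)\big)_j\le C\|x\|_+^2+C\|x\|_+\|x^*\|_- .
\]
\end{enumerate}
None of these constants depends on $\Lambda$ or $n$.

\smallskip\noindent\textbf{Step 3: the singular term.}
We claim that
\begin{equation}\label{claim}
\|x^*\|_-\le C\|x\|_++C|f|_{L^2,\tau}.
\end{equation}
For $j\ge\eps^{-1/2}$, the bound $|\Theta|\le C\eps^{-1/2}$ gives $x_j^*\le Cjx_j$.

Let $j<\eps^{-1/2}$. Since $W_I\cdot\nu=0$ on $\Gamma$, Hardy's inequality and \eqref{split} give
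\[
\|\Theta\cdot W_I\|\le\sqrt\eps\,\|W_I\cdot\nu/\varphi\|\le C\sqrt\eps\,\big(\|\dv W_I\|+\|\ZZ W_I\|+\|W_I\|\big).
\]
Moreover $\dv W_I=\ZZ''^I(-\bar\alpha J\partial_tq+c\cV+f_2)$. One derivative is lost, but a factor $\sqrt\eps$ is gained. For $i<\eps^{-1/2}$, and for $\eps$ small in terms of $\Lambda$, we have $\sqrt\eps\,(i+1)^{\gamma-1}\le2\eps^{2\delta}\le\tau(t)$. This is where $\gamma<2$ is used. It means that
\[
\sqrt\eps\,\omega_i\le(i+1)\,\omega_{i+1}.
\]
Therefore
\[
x_j^*\le\sum_{i\le j}\mathsf b_{j-i}\big((i+1)x_{i+1}+x_i+\omega_if_i^{L^2}\big),
\]
and \eqref{claim} follows.

We now have $\mathcal H'+C^{-1}\Lambda\sum jx_j^2\le C\|x\|_+^2+C|f|_{L^2,\tau}^2$. We fix $\Lambda$ large, apply Gronwall's lemma and let $n\to\infty$. This gives $\sum_jx_j^2\le C[f]^2_{0,\varsigma}$. By the Cauchy--Schwarz inequality, $[\cV]_{0,\varsigma'}\le C(\varsigma-\varsigma')^{-1/2}[f]_{0,\varsigma}$. Since $U=\eps^{-1}c\cV$, the norm $[U]_{0,\varsigma'}$ has a bound of the required form.

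\smallskip\noindent\textbf{Step 4: normal derivatives.}
Let $1\le l\le m$, and assume that $[U]_{l-1,\varsigma'}$ has a bound of the required form for every $\varsigma'<\varsigma$. By \eqref{loss}, used with an intermediate radius, so does $[ZU]_{l-1,\varsigma'}$. We apply $\partial_a^\beta$ to \eqref{n2}, with $|\beta|=l-1$. We get $\partial_t\partial_a^\beta Y=c\,\partial_a^\beta Y+f^\beta$, where
\[
[f^\beta]_{0,\varsigma'}\le\eps^{-K}\big([(U,ZU)]_{l-1,\varsigma'}+[f]_{l,\varsigma'}\big).
\]
We integrate in time. As $\tau(t)$ decreases, Gronwall's lemma, applied to the partial sums of the norm, gives $[\partial_a^\beta Y]_{0,\varsigma'}\le C[f^\beta]_{0,\varsigma'}$. Then \eqref{n1} bounds $[U]_{l,\varsigma'}$.

By induction and \eqref{loss}, we have bounded $[(U,ZU)]_{m,\varsigma'}$. Now \eqref{n0} bounds $[w\cdot\nu]_{m+1,\varsigma'}$, and Lemma \ref{calc}(ii) bounds $[w\cdot\nu/\varphi]_{m,\varsigma'}$.
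\end{proof}

\subsection{An iterative scheme}
Fix $m\ge d+6$, and let $f$ be given by \eqref{force}. By Lemma \ref{calc}(i), $[f]_{m,1}=O(\eps^\infty)$. We set $U^0=0$ and define
\[
\cL U^{n+1}=f+Q(U^n),\qquad w^{n+1}\cdot\nu|_\Gamma=0,\qquad U^{n+1}=0\quad\text{for }t\le-h/2 .
\]
We stop after $n_*=\lceil\eps^{-2}\rceil$ steps, and we use the radii $\varsigma_n=1-n/(2n_*)$. At each step the constant of Proposition \ref{gevlin} is $C_*=(2n_*/\eps)^K$, which is polynomial in $1/\eps$. By Lemma \ref{calc}(iii) and induction, for small $\eps$,
\[
[\hat U^{n+1}]_{m,\varsigma_{n+1}}\le C_*\big([f]_{m,1}+\eps^{-K}[\hat U^n]_{m,\varsigma_n}^2\big)\le2C_*[f]_{m,1}.
\]
The numbers $d_n=[Q(U^n)-Q(U^{n-1})]_{m,\varsigma_n}$ satisfy $d_1\le1/2$ and
\[
d_{n+1}\le4\eps^{-K}C_*^2\,[f]_{m,1}\,d_n\le d_n/2 .
\]
So $U^*=U^{n_*}$ satisfies $\sup_t\|U^*\|_m=O(\eps^\infty)$, and it solves \eqref{sys2} up to an error whose $L^2$ norm is at most $2^{-1/\eps^2}$.

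\subsection{End of the proof of Theorem \ref{main}}
Let $U$ be the exact solution of \eqref{sys}, \eqref{force}, and let $K\ge5$ be as in Proposition \ref{high}. Consider any interval $[-h,t_1]$ on which $U$ exists and $\|U\|_{m-1}\le\eps^{K+1}$. With the rate (R2), that proposition gives $\|U\|_m\le e^{C/\sqrt\eps}$.

The difference $\Delta=U-U^*$ satisfies the boundary condition, and
\[
\|\bS(U)D\Delta+L\Delta\|\le C\eps^{-1}\|\Delta\|+2^{-1/\eps^2}.
\]
The usual energy estimate gives $\|\Delta\|\le e^{C/\eps}\,2^{-1/\eps^2}$. By interpolation,
\[
\|\Delta\|_{H^{m-1}}\le C\|\Delta\|^{1/m}\,\|\Delta\|_{H^m}^{1-1/m}=O(\eps^\infty).
\]
By \eqref{time} we get $\|U\|_{m-1}=O(\eps^\infty)$, uniformly in $t_1$. By continuity and (E2), the solution exists on $[-h,T]$ and satisfies this bound there. Since $U$ does not depend on $m$, it is negligible. For $t\ge0$ it solves \eqref{euler}, and Proposition \ref{app}(d) gives \eqref{rate}. The last statement of the theorem follows from \eqref{Xi}, by choosing $\Sin$ without zeros. \qed

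\section{Instability}\label{inst}

\begin{proof}[Proof of Theorem \ref{unstab}]
We proceed in three steps.

\smallskip\noindent\textbf{Step 1: the perturbation.}
Let $\lambda_0^2$ be the maximum of $-\kappa\,\nu\cdot G^{-1}\nu$ at time $t_0$, attained at a point $a_0$. By \eqref{kap2}, $\lambda_0$ is of exact order $\eps^{-1/2}$. We work on $[t_0,t_0+\eps^{1/3}]$. As $\partial_t\kappa=O(1/\eps)$, (R2) shows that $\lambda=\lambda_0+C\eps^{-1/6}$ is a rate there. Moreover $e^{\lambda(t-t_0)}\le2e^{\lambda_0(t-t_0)}$.

Let $e$ be a unit vector parallel to $G^{-1}\nu(t_0,a_0)$. It lies in the kernel of the matrix $\lambda_0^2G+\kappa\,\nu\otimes\nu$ at $(t_0,a_0)$. Let $e'$ be a unit vector orthogonal to $e$. Let $\phi\in C_c^\infty(\Omega)$ be a fixed bump function, rescaled to width $\eps^3$ along $e'$ and $\eps^2$ in the orthogonal directions, and placed within distance $C\eps^2$ of $a_0$. We set
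\[
\psi=(e'\cdot\nabla\phi)\,e-(e\cdot\nabla\phi)\,e',
\]
normalized so that $\|\psi\|=1$. Then $\dv\psi=0$, $\|\psi\|_{H^m}\le C_m\eps^{-3m}$ and $\|\psi\cdot e'\|\le C\eps$. The above matrix and its time derivative are $O(\eps^{-1})$, and its gradient is $O(\eps^{-2})$. Hence
\begin{equation}\label{quasi}
\|\lambda_0^2G\psi+\kappa(\psi\cdot\nu)\nu\|\le C\eps^{-2/3}.
\end{equation}

Let $U^\eps$ be the negligible family attached to $u^\eps$, and let $n'$ be large. We solve \eqref{sys} with $f=(-R,0,0)$ and
\[
U(t_0)=U^\eps(t_0)+(\eps^{n'}\psi,0,0).
\]
This datum is compatible, since $\psi$ vanishes near $\Gamma$. It satisfies the required $H^m$ bound if $n'$ is large in terms of $m$ and $n$.

\smallskip\noindent\textbf{Step 2: upper bounds.}
Let $\mathcal A(t)=\eps^{n'}e^{\lambda_0(t-t_0)}$. We use \eqref{time}, Proposition \ref{high} at the order $d+6$, and a continuity argument. They give $K_1$, independent of $n'$, such that $U$ exists and $\|U\|_{d+6}\le\eps^{-K_1}\mathcal A$ as long as $\mathcal A\le\eps^{K_2}$, where $K_2=2K_1+2$. Define $t_1$ by $\mathcal A(t_1)=\eps^{K_2}$. Then $t_1-t_0\le Cn'\sqrt\eps\,|\log\eps|\le\eps^{1/3}$.

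On $[t_0,t_1]$ we have $\|\cL U\|\le\|f\|+C\eps^{-1}\|U\|_{d+6}^2\le\mathcal A$. We apply Proposition \ref{good} and Lemma \ref{L2} with zero as the base point and with $\dot U=U$. This gives $\|\cV\|+\lambda_0\|\eta\|\le C\mathcal A$.

\smallskip\noindent\textbf{Step 3: lower bound.}
Let $\mathcal Y(t)=\int_\Omega G\psi\cdot(W+\lambda_0\eta)$. The pressure does not contribute to $\mathcal Y'$, because $\dv\psi=0$. By \eqref{aug} and \eqref{quasi},
\[
\mathcal Y'=-\int\kappa(\psi\cdot\nu)(\eta\cdot\nu)+\lambda_0\int G\psi\cdot W+O(\mathcal A)
=\lambda_0\mathcal Y+O(\eps^{-1/6}\mathcal A).
\]
Since $\mathcal Y(t_0)\ge C^{-1}\eps^{n'}$ and $t_1-t_0\le\eps^{1/3}$, we get $\mathcal Y(t_1)\ge(C^{-1}-C\eps^{1/6})\eps^{K_2}$. On the other hand $W=w+\theta\eta$ and $\eta=J\int_{t_0}^tJ^{-1}w$, so that $\mathcal Y(t_1)\le C\eps^{-1/6}\sup\|w\|$. As $U^\eps$ is negligible, the theorem holds with $K_*=K_2+1$.
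\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
Here $g\le-|v^0|^2/C$ on $\Gamma$, and $g=0$ where $v^0=0$. So the stated condition is $\cN\ge0$. If it fails, it fails at some time $t_0<T$, and Theorem \ref{unstab} excludes stability.

Assume that it holds. On the support of $S$, \eqref{C} gives $\X_{v^0}v^0=-g\nu$. Since $(\nabla^2\varphi)\nu=0$, we get there
\[
|\bD g|=|\nabla^3\varphi\,(v^0,v^0,v^0)|\le C|g| .
\]
We also have $\bD\partial_XS=-\partial_XV\,\partial_XS$ and $|\bD\rho_s|\le C|\rho_s|$. As $\cN=g\rho_s\partial_XS$, the condition \eqref{RT} holds. Stability follows from subsection \ref{endstab}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGM} C.~Cheverry, O.~Gu\`es and G.~M\'etivier, Large-amplitude high-frequency waves for quasilinear hyperbolic systems, \emph{Adv. Differential Equations} 9 (2004), 829--890.

\bibitem{FR} E.~Frieman and M.~Rotenberg, On hydromagnetic stability of stationary equilibria, \emph{Rev. Modern Phys.} 32 (1960), 898--902.

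\bibitem{Gr} E.~Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 1067--1091.

\bibitem{Gu} O.~Gu\`es, Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique, \emph{Comm. Partial Differential Equations} 15 (1990), 595--645.

\bibitem{HB} L.~H\"agg and M.~Berggren, On the well-posedness of Galbrun's equation, arXiv:1912.04364.

\bibitem{HH} L.~Hong and J.~K.~Hunter, Singularity formation and instability in the unsteady inviscid and viscous Prandtl equations, \emph{Commun. Math. Sci.} 1 (2003), 293--316.

\bibitem{LO} C.~D.~Levermore and M.~Oliver, Analyticity of solutions for a generalized Euler equation, \emph{J. Differential Equations} 133 (1997), 321--339.

\bibitem{LH} A.~Lifschitz and E.~Hameiri, Local stability conditions in fluid dynamics, \emph{Phys. Fluids A} 3 (1991), 2644--2651.

\bibitem{LWY} C.-J.~Liu, Y.-G.~Wang and T.~Yang, Well-posedness of thermal layer equations for inviscid compressible flows, arXiv:1608.02857.

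\bibitem{Ra} J.~Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, \emph{Trans. Amer. Math. Soc.} 291 (1985), 167--187.

\bibitem{SC} M.~Sammartino and R.~E.~Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II, \emph{Comm. Math. Phys.} 192 (1998), 433--461 and 463--491.

\bibitem{Sc} S.~Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.

\bibitem{Su} F.~Sueur, Entropy boundary layers, \emph{Asymptot. Anal.} 49 (2006), 109--171; arXiv:math/0511564, whose numbering we follow.

\bibitem{WZZ} W.~Wang, Z.~Zhang and W.~Zhao, Nonlinear stability of entropy waves for the Euler equations, arXiv:2310.00209.

\end{thebibliography}

\end{document}
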